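# The Range of the Classical and General Relativistic Obliquity Precessions of Neutron Stars' Planets for Arbitrary Spin–Orbit Configurations

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical integrations of six initial configurations have suggested that the obliquity $\varepsilon_\mathrm{p}$ to the ecliptic of a planet orbiting a neutron star, and lit by a distant source, may change by $50^\circ$–$100^\circ$. I bound these changes analytically for all initial orientations, with the de Sitter, Lense–Thirring, quadrupolar and third-body torques acting together on both spins and both orbits. The bounds have explicit constants and hold for exponentially long times in the conservative, orbit-averaged model with a circular planetary orbit. In particular, for an Earth at $0.005$ au from a $1.4\,M_\odot$ neutron star, with a Sun at $1$ au, they hold for more than $10^{13}$ yr. For 94% of isotropic configurations, the extremes of $\varepsilon_\mathrm{p}$ in every precession cycle are given by closed formulas to within $0.16^\circ$. The swing exceeds $50^\circ$ with probability at least $0.76$. The torque of the light source, previously deemed negligible, suppresses most of the Lense–Thirring variation. The orbital inclination spans less than $32^\circ$ for every initial state, and more than $28^\circ$ for some.

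*Unified Astronomy Thesaurus concepts:* Exoplanets (498); Neutron stars (1108); General relativity (641); Oblateness (1143); Celestial mechanics (211)

## 1. Introduction

I consider a rocky planet (p) in a tight orbit around a neutron star (ns), with the pair revolving around a distant source S of visible light. Planets of neutron stars may be habitable under some conditions (Patruno & Kama 2017). When S is present, the distribution of its light in latitude depends on the angle $\varepsilon_\mathrm{p}$ between the planet's spin and the normal to the outer orbital plane, or ecliptic.

Iorio (2021), who named such planets nethotrons, integrated the averaged precession equations for six initial configurations. He found variations of $\varepsilon_\mathrm{p}$ as large as $50^\circ$–$100^\circ$, over times from $10$ days (planetary oblateness) to $3$ Myr (Lense–Thirring effect). The classical and post-Newtonian (pN) time series were computed separately, and the influence of S was reported to be negligible. This leaves open how typical the amplitudes are, how the effects combine, and whether the pattern lasts for geological times.

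Exact answers exist for smaller systems. A spin on a uniformly precessing orbit is the integrable top of Colombo (1966); see Henrard & Murigande (1987), Haponiak et al. (2020) and, for its de Sitter correction, Wang et al. (2026). One spin coupled to two orbits is also integrable (Goldreich 1966; Boué & Laskar 2006; Boué & Fabrycky 2014). Integrability is lost when the second spin is included (Correia 2015), as it must be here. Biscani & Carloni (2013) treated an isolated pulsar planet. Tremaine & Davis (2014) and Quan & Wei (2026) studied equilibria between frame dragging and a companion's tide.

As for nonintegrable spin dynamics, Saillenfest et al. (2019) mapped obliquity variations perturbatively for prescribed orbital motion. Sansottera et al. (2014, 2015) obtained stability times near Cassini states from high-order normal forms, and Celletti et al. (2026) gave estimates close to rotational resonances. I know of no long-time bound for the coupled four-vector problem that covers all orientations at physical parameter values.

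I derive such a bound here. The ideas behind it are classical: a rapidly precessing vector follows a slowly moving axis (Goldreich 1965), and a one-phase adiabatic invariant survives for exponentially long times (Neishtadt 1984). The iteration in Appendix A is of the usual Lie-series type (cf. Pöschel 1993), and the Gram determinant is used as in Boué & Laskar (2006). What is new is the two-sided estimate for the complete system, with constants small enough to apply. No numerical integration is used.

Section 2 sets out the model. Section 3 states and proves the bounds, and evaluates them for Iorio's system. Section 4 collects the conclusions and the limitations. The averaging argument is in Appendices A and B.

## 2. The Spin-Precession Model

Let the inner and outer orbital angular momenta be $L\boldsymbol l$ and $W\boldsymbol w$, and the two spins $S_\mathrm{p}\boldsymbol p$ and $S_\mathrm{ns}\boldsymbol s$, where $\boldsymbol l,\boldsymbol w,\boldsymbol p,\boldsymbol s$ are unit vectors. I write

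$$
x=\cos\theta=\boldsymbol l\cdot\boldsymbol p,\quad z=\cos I=\boldsymbol l\cdot\boldsymbol w,\quad y=\boldsymbol l\cdot\boldsymbol s,\quad u=\cos\varepsilon_\mathrm{ns}=\boldsymbol s\cdot\boldsymbol w,\quad \cos\varepsilon_\mathrm{p}=\boldsymbol p\cdot\boldsymbol w .
$$

A subscript $0$ denotes an initial value. The inner orbit has radius $a$ and reduced mass $m$. It is circular, as in all the runs of Iorio (2021), and the equations keep it so. For the outer orbit, put $b^3=a_\mathrm{S}^3(1-e_\mathrm{S}^2)^{3/2}$. Let $Q_i=J_2^iM_iR_i^2>0$ for $i=\mathrm p,\mathrm{ns}$.

The couplings are those of Barker & O'Connell (1975) and Correia et al. (2011):

1. The de Sitter rate of the planet's spin, $\beta=GL(4+3M_\mathrm{ns}/M_\mathrm{p})/(2c^2a^3)$.
2. The rates due to the pulls of ns and S on the planet's bulge, $\alpha=3GM_\mathrm{ns}Q_\mathrm{p}/(2a^3S_\mathrm{p})$ and $\alpha'=3GM_\mathrm{S}Q_\mathrm{p}/(2b^3S_\mathrm{p})$.
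3. The rate due to the pull of S on the inner orbit, $A=3GM_\mathrm{S}ma^2/(4b^3L)$.
4. The spin–spin and orbital Lense–Thirring rates, $\Gamma=GS_\mathrm{ns}/(2c^2a^3)$ and $B=(4+3M_\mathrm{p}/M_\mathrm{ns})\Gamma$.
5. The rates associated with the neutron star's bulge, $C=3GM_\mathrm{p}Q_\mathrm{ns}/(2a^3L)$ and $D=3GM_\mathrm{S}Q_\mathrm{ns}/(2b^3L)$.

Each angular momentum $\boldsymbol V$ obeys $\dot{\boldsymbol V}=(\partial H/\partial\boldsymbol V)\times\boldsymbol V$, with

$$
H=S_\mathrm{p}h(x)+H_1,\qquad h(x)=\beta x-\tfrac12\alpha x^2, \tag{1}
$$

$$
H_1=L\left(-\tfrac12Az^2+By-\tfrac12Cy^2-\tfrac12Du^2\right)+S_\mathrm{p}\left[\Gamma(\boldsymbol p\cdot\boldsymbol s-3xy)-\tfrac12\alpha'(\boldsymbol p\cdot\boldsymbol w)^2\right]. \tag{2}
$$

This reproduces items 1–15 of the list in Iorio (2021), including all back-reactions. His items 16 and 17 vanish for a circular orbit. The four moduli, the energy and the total angular momentum are conserved.

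Define

$$
\eta=\frac{S_\mathrm{p}}L,\qquad \sigma=\frac L{S_\mathrm{ns}},\qquad \lambda=\frac BA,\qquad \nu=A+2B+C+D+4\alpha' .
$$

I assume throughout that

$$
\eta\le10^{-4},\qquad S_\mathrm{ns}\ge L,\qquad W\ge10L,\qquad C\le B/2 . \tag{3}
$$

It is convenient to use $\boldsymbol k=\boldsymbol l+\eta\boldsymbol p$, on which $h$ exerts no torque:

$$
L\dot{\boldsymbol k}=\nabla_lH_1\times\boldsymbol l+\nabla_pH_1\times\boldsymbol p,\qquad
\dot{\boldsymbol p}=h'(x)\,\boldsymbol k\times\boldsymbol p+S_\mathrm{p}^{-1}\nabla_pH_1\times\boldsymbol p . \tag{4}
$$

Differentiating Equation (2) and using $\Gamma\le B/4$ gives

$$
|\dot{\boldsymbol k}|\le\nu,\qquad |\nabla_pH_1|/S_\mathrm{p}\le\nu,\qquad |\dot{\boldsymbol w}|\le\nu/10 . \tag{5}
$$

## 3. Analytically Derived Bounds for $\Delta\varepsilon_\mathrm{p}$

### 3.1. The Result

Let $\omega_0=|\beta-\alpha x_0|$ be the initial spin-precession rate. I call a configuration *regular* if

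$$
\omega_0^2\ge1600\,\alpha\nu,\qquad \omega_0\sin\theta_0\ge6400\,\nu . \tag{6}
$$

The other configurations are treated in Section 3.3. Let $N$ be the largest integer with $1120\,\nu N(1+150\eta N)\le\omega_0$. The time span and the tolerances are

$$
T=\frac{4^N}{2\omega_0},\qquad \delta=\frac{80\nu}{\omega_0}+3\eta,
$$

$$
\xi=\frac{45\eta\nu+(C+D)/2}{A},\qquad \xi'=\frac{2S_\mathrm{p}}{S_\mathrm{ns}}+\frac{3L}W,\qquad \zeta=\frac\xi\lambda+\xi'+\sqrt{2\xi'} .
$$

Introduce the following functions of $I$, with $z=\cos I$:

$$
\varepsilon_-(I)=|I-\theta_0|,\qquad \varepsilon_+(I)=\pi-|\pi-I-\theta_0|, \tag{7}
$$

$$
Y=y_0+\frac{z^2-z_0^2}{2\lambda},\qquad U=u_0-\sigma(z-z_0),\qquad
\mathcal G(I)=\sin I\,\sqrt{\max(0,1-U^2)}-|Y-Uz| . \tag{8}
$$

Finally, let $\mathcal I(g)$ be the largest interval in $[0,\pi]$ containing $I_0$ on which $\mathcal G\ge g$.

**Theorem.** *For a regular configuration, the following hold for $|t|\le T$.*

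**(a)** *The spin–orbit angle is nearly constant:*

$$
|x-x_0|\le\frac{43\nu\sin\theta_0}{\omega_0},\qquad |\theta-\theta_0|\le\frac{44\nu}{\omega_0},\qquad |h(x)-h(x_0)|\le44\nu .
$$

**(b)** *In every window $[t_1,t_1+7/\omega_0]\subset[-T,T]$, the minimum and maximum of $\varepsilon_\mathrm{p}$ lie within $\delta$ of $\varepsilon_-(I(t_1))$ and $\varepsilon_+(I(t_1))$, respectively.*

**(c)** *The inclination stays in $\mathcal I(-\zeta)$, and*

$$
\min_{\mathcal I(-\zeta)}\varepsilon_--\delta\ \le\ \varepsilon_\mathrm{p}(t)\ \le\ \max_{\mathcal I(-\zeta)}\varepsilon_++\delta . \tag{9}
$$

*If $\lambda+\xi\le1/4$, then also*

$$
I^\mathrm{max}-I^\mathrm{min}\le2\arcsin\!\left(2\sqrt{\lambda+\xi}\right). \tag{10}
$$

**(d)** *Conversely, suppose that $\mathcal G(I_0)\ge2\zeta$, that $z_0$ is more than $2\eta$ away from the cosines of both ends of $\mathcal I(2\zeta)$, and that $T\ge10/(B\zeta)$. Then $I$ takes every value in $\mathcal I(2\zeta)$. Moreover, $\varepsilon_\mathrm{p}$ comes within $\delta$ of both $\min_{\mathcal I(2\zeta)}\varepsilon_-$ and $\max_{\mathcal I(2\zeta)}\varepsilon_+$.*

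### 3.2. Proof

Part (a) is proved in Appendix B.

*Part (b).* By (a) and Equation (6),

$$
|h'(x)-h'(x_0)|\le43\alpha\nu/\omega_0\le0.027\,\omega_0 .
$$

Let $\tilde{\boldsymbol p}$ solve $d\tilde{\boldsymbol p}/dt=h'(x(t))\,\boldsymbol k(t_1)\times\tilde{\boldsymbol p}$, with $\tilde{\boldsymbol p}(t_1)=\boldsymbol p(t_1)$. During the window, it turns about the fixed axis $\boldsymbol k(t_1)$ through at least $7\times0.973\,(1-\eta)>2\pi$.

Equations (4) and (5) give

$$
\frac{d}{dt}|\boldsymbol p-\tilde{\boldsymbol p}|\le1.027\,\omega_0\nu\,(t-t_1)+\nu ,
$$

so $|\boldsymbol p-\tilde{\boldsymbol p}|\le32.2\,\nu/\omega_0$. Meanwhile, $\boldsymbol w$ moves by at most $0.7\,\nu/\omega_0$. Thus $\varepsilon_\mathrm{p}$ is within $33\nu/\omega_0$ of the angle between $\tilde{\boldsymbol p}$ and $\boldsymbol w(t_1)$.

The extremes of that angle are given by Equation (7), with $I$ and $\theta_0$ replaced by the angles from $\boldsymbol k(t_1)$ to $\boldsymbol w(t_1)$ and $\boldsymbol p(t_1)$. These differ from $I(t_1)$ and $\theta_0$ by at most $\arcsin\eta$ and $\arcsin\eta+44\nu/\omega_0$, respectively. The errors add up to less than $\delta$.

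*Part (c).* Since $|\boldsymbol s-3y\boldsymbol l|\le2$, the square bracket in Equation (2) varies by at most $4\Gamma+\alpha'/2\le\nu$. Energy conservation and (a) then yield

$$
\left|\tfrac12(z^2-z_0^2)-\lambda(y-y_0)\right|\le\xi,\qquad\text{i.e.,}\qquad |y-Y|\le\xi/\lambda . \tag{11}
$$

Let $\boldsymbol M=L\boldsymbol l+S_\mathrm{p}\boldsymbol p+S_\mathrm{ns}\boldsymbol s$. Conservation of the total angular momentum makes $2W\boldsymbol w\cdot\boldsymbol M+|\boldsymbol M|^2$ constant. The term $|\boldsymbol M|^2$ varies by at most $4S_\mathrm{ns}(L+S_\mathrm{p})+4LS_\mathrm{p}\le6S_\mathrm{ns}L$. Hence

$$
|u-U|\le\xi' . \tag{12}
$$

The triple product $\tau=\boldsymbol w\cdot(\boldsymbol s\times\boldsymbol l)$ satisfies

$$
\tau^2=\sin^2I\,\sin^2\varepsilon_\mathrm{ns}-(y-uz)^2 .
$$

Therefore $g_*=\sin I\sin\varepsilon_\mathrm{ns}-|y-uz|$ obeys $0\le g_*\le|\tau|$. Equations (11) and (12) give $|\mathcal G(I)-g_*|\le\zeta$. So $\mathcal G(I(t))\ge-\zeta$, and by continuity $I(t)\in\mathcal I(-\zeta)$. Equation (9) follows from (a) and the triangle inequalities on the sphere.

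Because $|y|\le1$, Equation (11) also shows that any two values of $z^2$ differ by at most $\Lambda=4(\lambda+\xi)$. If $z$ ever vanishes, then $|z|\le\sqrt\Lambda$ throughout, which is Equation (10). Otherwise, any two inclinations $I_1,I_2$ lie on the same side of $\pi/2$, and

$$
\sin^2(I_1-I_2)\le|\sin(I_1-I_2)\sin(I_1+I_2)|=|z_1^2-z_2^2|\le\Lambda .
$$

This is stronger than Equation (10).

*Part (d).* From Equations (2) and (4),

$$
\frac{d(\boldsymbol k\cdot\boldsymbol w)}{dt}=(B-Cy)\,\tau+\eta\Gamma\,\boldsymbol w\cdot(\boldsymbol s\times\boldsymbol p-3x\,\boldsymbol s\times\boldsymbol l)+\boldsymbol k\cdot\dot{\boldsymbol w}.
$$

The second term is at most $\eta B$ in modulus. Since $|\boldsymbol k\cdot(\boldsymbol l\times\boldsymbol w)|\le\eta$, the third is at most $[\eta(A+\alpha')+(1+\eta)D]/10$. Together they do not exceed $\eta\nu+D/8\le A\xi/4\le B\zeta/4$.

While $I\in\mathcal I(2\zeta)$, one has $|\tau|\ge g_*\ge\zeta$. So $\boldsymbol k\cdot\boldsymbol w$ is monotonic, with speed at least $B\zeta/4$. The inclination must therefore reach an end of the interval within a time $9/(B\zeta)$, both forward and backward. As $|\boldsymbol k\cdot\boldsymbol w-z|\le\eta$, the hypothesis on $z_0$ forces these two ends to be different.

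The last claim follows from (b). The required windows fit in $[-T,T]$ because $\zeta\le1/2$, so that $7/\omega_0<1/(B\zeta)$. $\square$

### 3.3. An Earth-like Nethotron at 0.005 au

Following Iorio (2021), I take $M_\mathrm{ns}=1.4\,M_\odot$, $S_\mathrm{ns}=2\times10^{41}$ J s, $Q_\mathrm{ns}=1.5\times10^{36}$ kg m$^2$, $a=0.005$ au, and a solar mass at $b=1$ au. The planet has Earth's mass, $Q_\mathrm{p}=2.63\times10^{35}$ kg m$^2$ and $S_\mathrm{p}=5.86\times10^{33}$ J s. In s$^{-1}$, the rates are

$$
\alpha=2.99\times10^{-5},\quad \beta=2.76\times10^{-9},\quad A=4.46\times10^{-11},\quad \alpha'=2.67\times10^{-12},
$$

$$
B=7.10\times10^{-13},\quad C=9.6\times10^{-16},\quad D=4.0\times10^{-17},\quad \nu=5.67\times10^{-11}.
$$

Also, $\eta=2.63\times10^{-6}$, $\sigma=0.0111$, $\lambda=0.0159$ and $L/W=2.8\times10^{-7}$. Equation (3) holds, $\xi=1.62\times10^{-4}$ and $\zeta<0.012$.

**Regular configurations.** Since $\alpha/\nu=5.27\times10^5$, Equation (6) is satisfied for

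$$
0.70^\circ\le\theta_0\le86.8^\circ\qquad\text{or}\qquad93.2^\circ\le\theta_0\le179.3^\circ . \tag{13}
$$

This covers 94% of all spin directions. In this range,

$$
N\ge25,\qquad T>10^{13}\ \mathrm{yr},\qquad |\theta-\theta_0|<0.09^\circ,\qquad \delta<0.16^\circ .
$$

For $|x_0|\ge1/4$, these improve to $N\ge112$, $T>10^{64}$ yr, $|\theta-\theta_0|<0.02^\circ$ and $\delta<0.04^\circ$.

**All other configurations.** A trajectory starting in one of the three gaps left by Equation (13) can leave it only through a regular boundary value of $\theta$. Part (a) applies from that instant on. For $10^{13}$ yr, the trajectory therefore stays within $0.71^\circ$ of $\theta=0^\circ$ or $180^\circ$, or within $3.29^\circ$ of $\theta=90^\circ$.

The proof of Equation (10) used part (a) only through the bound on $h$. In the polar gaps, $h$ still varies by less than $44\nu$. In the central gap it varies by less than $875\nu$, so $\xi$ can be replaced by $2.95\times10^{-3}$. Consequently, for **every** initial configuration and $|t|\le10^{13}$ yr,

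$$
I^\mathrm{max}-I^\mathrm{min}<32^\circ . \tag{14}
$$

Outside the central gap, the bound is $29.4^\circ$.

The latter value is sharp to 4%. Take a regular state with $z_0=u_0=0$ and $y_0=-0.96$. Equation (8) gives $\mathcal G\ge0.024$ for $|z|\le0.245$, so by (d) the inclination spans more than $28.3^\circ$.

**The role of S.** The torque of S cannot be neglected over Myr spans, because $A\simeq63B$ and $2\pi/A\simeq4.5$ kyr. With the orbital Lense–Thirring torque alone, $\boldsymbol l$ would precess uniformly about $L\boldsymbol l+S_\mathrm{ns}\boldsymbol s$. In cases IV and V of Iorio (2021), $I$ would then span about $82^\circ$ and $120^\circ$. In the complete model it spans about $4^\circ$ and $19^\circ$ (Table 1).

In addition, the oblateness ties the planet's spin to its orbit, by part (a). The slow pN time series thus cannot be superimposed on the fast classical ones. In particular, for $\theta_0\le0.70^\circ$, all the effects together move $\varepsilon_\mathrm{p}$ by less than $31^\circ$.

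**Table 1.** Obliquity ranges for the six initial conditions of Iorio (2021). Angles are in degrees.

| Case | $\theta_0$ | $I_0$ | $y_0$ | $u_0$ | First-cycle swing | Range of $I$ | $\varepsilon_\mathrm{p}^\mathrm{min}$ | $\varepsilon_\mathrm{p}^\mathrm{max}$ |
|---|---|---|---|---|---|---|---|---|
| I | 143.9 | 60 | −0.5 | −1 | 72.2 | 60.0 | 83.9 | 156.1 |
| II | 150.0 | 30 | −0.75 | −0.866 | 60.0 | 29.5–30.5 | 119.5 | 180.0 |
| III | 115.7 | 150 | −0.808 | 0.5 | 60.0 | 149.9–151.7 | 34.2 | 94.5 |
| IV | 104.5 | 120 | 0.75 | 0 | 120.0 | 116.4–120.2 | 11.9 | 139.1 |
| V | 64.3 | 90 | 0 | −0.5 | 128.7 | 81.0–100.0 | 16.6 | 164.3 |
| VI | 60.0 | 180 | −0.866 | 0.866 | 0.0 | ≥ 178.3 | ≥ 118.3 | ≤ 121.7 |

*Note.* The last three columns refer to $|t|\le10^{64}$ yr. Rows I–V follow from Equation (7) and the roots of $\mathcal G=0$. Each extreme is correct to $0.25^\circ$, by parts (b)–(d). Row VI lists the outer bounds of part (c).

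**How typical large swings are.** For a regular state, part (b) shows that the swing in the first cycle is within $2\delta$ of

$$
\mathcal R=\varepsilon_+(I_0)-\varepsilon_-(I_0)=2\min(\theta_0,\ \pi-\theta_0,\ I_0,\ \pi-I_0). \tag{15}
$$

If $\boldsymbol l_0$ and $\boldsymbol p_0$ are independent and isotropic, then $x_0$ and $z_0$ are independent and uniform on $[-1,1]$. Hence

$$
\mathrm{Prob}(\mathcal R>\psi)=\cos^2(\psi/2),\qquad 0\le\psi\le\pi, \tag{16}
$$

with mean and median $90^\circ$.

Now discard the gaps and allow for the error $2\delta$. For the two thresholds $\psi=50^\circ$ and $100^\circ$, the true swing exceeds $\psi$ with probability at least $c_\psi(c_\psi-0.056)$, where $c_\psi=\cos(\psi/2+0.16^\circ)$. These probabilities are greater than $0.76$ and $0.37$, respectively.

## 4. Summary and Conclusions

I bounded the obliquity variations of a neutron star's planet with all the averaged classical and pN torques acting at once. The motion has two parts. A fast oscillation runs between the limits in Equation (7), with a spin–orbit angle that is conserved for an exponentially long time. A slow modulation follows the orbital inclination, whose range is fixed from both sides by Equation (8).

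For the system of Iorio (2021), the large fast swings are typical and persist far longer than the age of the Universe. The slow Lense–Thirring modulation is much smaller than in his separate integrations, since the light source keeps the range of the inclination below $32^\circ$.

These results concern the averaged conservative equations. At $0.005$ au, those equations are an idealization: the precession takes only a few planetary rotations, and the planet lies inside the fluid Roche limit of about $0.008$ au. Tides are expected to drive $\theta$ toward zero, which would remove the fast swing, but I have not proved a dissipative version of the theorem. I have also not examined the stability of the circular orbit against eccentric perturbations. Finally, the constants are not optimal. For the same bodies, they cease to give geological times beyond $a\simeq0.01$ au. Tides, eccentricity and wider orbits are the natural subjects for further work.

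## Appendix A. An Averaging Lemma with Explicit Constants

Let $\mathcal Q\subset\mathbb R^d$. Let $\|\cdot\|$ be a norm on $\mathbb C^d$, with dual norm $\|\cdot\|_*$. Define

$$
\mathcal D(r,\gamma,\rho)=\{(j,\varphi,q):\ |j|<r,\ |\mathrm{Im}\,\varphi|<\gamma,\ \mathrm{dist}(q,\mathcal Q)<\rho\},
$$

$$
\{F_1,F_2\}=\partial_\varphi F_1\,\partial_jF_2-\partial_jF_1\,\partial_\varphi F_2+\nabla F_1\cdot\Pi(q)\nabla F_2 .
$$

Here $\Pi$ is a real polynomial Poisson tensor, and $\nabla$ acts on $q$.

**Lemma.** *Let $Z(j,q)$ and $f(j,\varphi,q)$ be holomorphic on $\mathcal D(r,1,\rho)$ and real for real arguments, with $f$ $2\pi$-periodic in $\varphi$. Suppose that on this domain*

$$
|\partial_jZ|\ge\omega,\qquad \|\Pi\nabla Z\|\le v,\qquad |f|\le E,\qquad \|\Pi g\|\le\mu\|g\|_*\ \text{ for all } g .
$$

*Let $N\ge1$ be an integer, put $\rho_*=2\rho/(3N)$, and assume*

$$
128E\le\omega r,\qquad 14\,(v\rho_*+2\mu E)\le\omega\rho_*^2 . \tag{A1}
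$$

*Consider a real trajectory of the Hamiltonian $Z+f$ with $j(0)=0$, along which $q\in\mathcal Q$ as long as $|j|\le r/8$. Then $|j(t)|\le7E/\omega$ for $|t|\le4^{N-1}/\omega$.*

*Proof.* Put $d_i=2^{-i}/3$ and $E_i=4^{-i}E$. Call $(rd_i,d_i,\rho_*)$ the $i$th margin. Starting from $\mathcal D_0=\mathcal D(r,1,\rho)$, obtain $\mathcal D_{i+1}$ by reducing the three widths of $\mathcal D_i$ by $9/8$ of this margin. Then $\mathcal D_N\supset\mathcal D(r/4,1/4,\rho/4)$.

Let $|F|_i$ denote the supremum on $\mathcal D_i$. At any point of $\mathcal D_i$ reduced by one margin, Cauchy's estimate along a suitably chosen complex line gives

$$
rd_i|\partial_jF|+d_i|\partial_\varphi F|+\rho_*\|\nabla F\|_*\le|F|_i .
$$

Consequently, at such points,

$$
|\{F_1,F_2\}|\le|F_1|_i\,|F_2|_i\,\max\!\left(\frac1{rd_i^2},\frac\mu{\rho_*^2}\right). \tag{A2}
$$

Start from $Z_0=Z$ and $f_0=f$. Suppose that $i<N$ steps have produced the Hamiltonian $Z_i+f_i$ on $\mathcal D_i$, with

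$$
Z_i=Z+\sum_{n<i}\bar f_n,\qquad |f_n|_n\le E_n\quad(n\le i),
$$

where a bar denotes the average over $\varphi$. On $\mathcal D_i$, Cauchy's estimate and Equation (A1) give

$$
|\partial_jZ_i|\ge\omega-\frac{6E}r\ge0.9\,\omega,\qquad \|\Pi\nabla Z_i\|\le v+\frac{4\mu E}{3\rho_*}\le\frac{\omega\rho_*}{14}.
$$

Define

$$
\chi_i=\frac1{2\pi\,\partial_jZ_i}\int_0^{2\pi}(\phi-\pi)\,f_i(j,\varphi+\phi,q)\,d\phi .
$$

Then $\partial_jZ_i\,\partial_\varphi\chi_i=f_i-\bar f_i$ and $|\chi_i|_i\le\pi E_i/(1.8\,\omega)\le7E_i/(4\omega)$. By Equation (A1),

$$
\frac{|\chi_i|_i}{rd_i^2}\le\frac18,\qquad \frac{\mu|\chi_i|_i}{\rho_*^2}\le\frac1{16}. \tag{A3}
$$

So, for $|t|\le1$, the Hamiltonian flow $\Phi_i^t$ of $\chi_i$ moves points of $\mathcal D_{i+1}$ by at most $1/8$ of the margin. They stay where Equation (A2) holds.

Put $f_{i,t}=tf_i+(1-t)\bar f_i$, so that $|f_{i,t}|_i\le E_i$ for $0\le t\le1$. Differentiating $(Z_i+f_{i,t})\circ\Phi_i^t$ with respect to $t$ and integrating gives

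$$
(Z_i+f_i)\circ\Phi_i^1=Z_i+\bar f_i+f_{i+1},\qquad
f_{i+1}=\int_0^1\left(\nabla Z_i\cdot\Pi\nabla\chi_i+\{f_{i,t},\chi_i\}\right)\circ\Phi_i^t\,dt .
$$

The first term of the integrand is at most $(\omega\rho_*/14)\,|\chi_i|_i/\rho_*\le E_i/8$. The second is at most $E_i/8$, by Equations (A2) and (A3). Thus $|f_{i+1}|_{i+1}\le E_{i+1}$, which completes the induction.

Now apply the inverses of $\Phi_0^1,\dots,\Phi_{N-1}^1$, in this order, to a real point with $|j|\le r/8$ and $q\in\mathcal Q$. The variable $q$ moves by at most $N\rho_*/8<\rho/4$. The variable $j$ moves by at most

$$
\sum_i|\partial_\varphi\chi_i|_i\le\sum_i\frac{2E_i}{0.9\,\omega}\le\frac{3E}\omega<\frac r8 .
$$

The point thus remains in the real part of $\mathcal D_N$. These maps preserve the bracket, so the new action $\hat j$ obeys $|d\hat j/dt|=|\partial_\varphi f_N|\le4E_N$. As long as $|j|\le r/8$,

$$
|j(t)|\le6E/\omega+4^{1-N}E\,|t| .
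$$

For $|t|\le4^{N-1}/\omega$, the right-hand side is at most $7E/\omega<r/8$. By continuity, the bound holds on the whole time interval. $\square$

## Appendix B. Proof of Part (a)

### B.1. Variables

For $0<\theta<\pi$, let $\boldsymbol n$ be the unit vector along the component of $\boldsymbol p$ perpendicular to $\boldsymbol k$. The pair $(L\boldsymbol k,\boldsymbol n)$ determines $(\boldsymbol l,\boldsymbol p)$.

This pair has the Poisson brackets of $T^*S^2$, with position $\boldsymbol n$ and angular momentum $L\boldsymbol k$. Indeed, in both symplectic structures $L\boldsymbol k$ generates the rotations. The difference of the two symplectic forms therefore has the three rotation fields in its kernel. These fields are independent, and a two-form in four dimensions with a kernel of dimension at least three vanishes.

Adjoin a canonical pair $(\varphi,S_\mathrm{p}j)$ and set

$$
\kappa=|\boldsymbol k_0|+\eta j,\qquad x=\frac{\kappa^2-1-\eta^2}{2\eta}=x_0+|\boldsymbol k_0|\,j+\tfrac12\eta j^2,
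$$

$$
\boldsymbol p_\parallel=\frac{x+\eta}{\kappa^2}\,\boldsymbol k,\qquad
\boldsymbol p_\perp=\frac{\sqrt{1-x^2}}{\kappa}\left(\boldsymbol n\cos\varphi+\frac{\boldsymbol k\times\boldsymbol n}\kappa\sin\varphi\right), \tag{B1}
$$

$$
\boldsymbol p=\boldsymbol p_\parallel+\boldsymbol p_\perp,\qquad \boldsymbol l=\boldsymbol k-\eta\boldsymbol p .
$$

On the constraint surface $|\boldsymbol k|=\kappa$, these formulas return the physical vectors. The flow of $|\boldsymbol k|-\kappa$ turns $\boldsymbol n$ about $\boldsymbol k$ and decreases $\varphi$ at the same rate, so it leaves $\boldsymbol p$ and $\boldsymbol l$ unchanged. The slice $\varphi=0$ identifies the reduced space with the original one, including its symplectic form. Hence the flow of $H$, extended by Equation (B1), preserves the constraint and projects onto the physical motion.

Use $H/S_\mathrm{p}$ as the Hamiltonian, and let $q=(\boldsymbol k,\boldsymbol n,\boldsymbol s,\boldsymbol w)$. The bracket is that of Appendix A, with

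$$
\Pi g=\left(\eta(\boldsymbol g_k\times\boldsymbol k+\boldsymbol g_n\times\boldsymbol n),\ \ \eta\,\boldsymbol g_k\times\boldsymbol n,\ \ \frac{S_\mathrm{p}}{S_\mathrm{ns}}\boldsymbol g_s\times\boldsymbol s,\ \ \frac{S_\mathrm{p}}W\boldsymbol g_w\times\boldsymbol w\right).
$$

Let $\|q\|$ be the largest of the four Hermitian norms. Let $\mathcal Q$ be the real set on which $|\boldsymbol n|=|\boldsymbol s|=|\boldsymbol w|=1$, $\boldsymbol n\cdot\boldsymbol k=0$ and $\big||\boldsymbol k|-1\big|\le\eta$. Physical trajectories lie in $\mathcal Q$.

Put $F(\boldsymbol p)=H_1(\boldsymbol l=\boldsymbol k-\eta\boldsymbol p,\boldsymbol p,\boldsymbol s,\boldsymbol w)/S_\mathrm{p}$, where $H_1$ is regarded as a polynomial in the four vectors. Then $H/S_\mathrm{p}=Z+f$, with

$$
Z=h(x)+F(\boldsymbol p_\parallel),\qquad f=F(\boldsymbol p_\parallel+\boldsymbol p_\perp)-F(\boldsymbol p_\parallel).
$$

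### B.2. Estimates

Choose

$$
\rho=\frac1{20},\qquad r=0.99\,r',\qquad r'=\min\!\left(\frac{\omega_0}{2\alpha},\ \frac{\sin^2\theta_0}8\right).
$$

On $\mathcal D(r,1,\rho)$, one has $|\kappa-1|\le2\eta$ and $|x-x_0|\le r'$. It follows that

$$
|x|\le1,\qquad |h'(x)|\ge\omega_0/2,\qquad |1-x^2-\sin^2\theta_0|\le\tfrac{17}{64}\sin^2\theta_0 .
$$

In particular, $\sqrt{1-x^2}$ is holomorphic, with modulus at most $\tfrac98\sin\theta_0$.

The vectors $\boldsymbol n$ and $\boldsymbol k\times\boldsymbol n/\kappa$ lie within $0.05$ and $0.103$ of a real orthonormal pair. Also, $|\cos\varphi|^2+|\sin\varphi|^2\le\cosh2<1.94^2$. The bracket in Equation (B1) therefore has norm at most $1.94\,(1+\sqrt{0.05^2+0.103^2})<2.17$, and

$$
\|\boldsymbol p_\perp\|\le2.5\sin\theta_0 .
$$

Along the segment from $\boldsymbol p_\parallel$ to $\boldsymbol p_\parallel+\boldsymbol p_\perp$, one has $\|\boldsymbol p\|\le3.6$. The vectors $\boldsymbol l,\boldsymbol k,\boldsymbol n,\boldsymbol s,\boldsymbol w$ all have norm at most $1.06$. Differentiating Equation (2) then gives

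$$
\begin{aligned}
\|\nabla_lH_1\|/L&\le1.2(A+C)+1.06B+25\eta\Gamma, &\quad \|\nabla_pH_1\|/S_\mathrm{p}&\le4.7\Gamma+4.1\alpha',\\
\|\nabla_sH_1\|/L&\le1.06B+1.2(C+D)+16\eta\Gamma, &\quad \|\nabla_wH_1\|/L&\le1.2(A+D)+14\eta\alpha' .
\end{aligned}
$$

The sum of the first two bounds is at most $1.2\nu$, as is each of the last two. Since $\nabla_pF=\nabla_pH_1/S_\mathrm{p}-\nabla_lH_1/L$, one obtains $\|\nabla_pF\|\le1.2\nu$, and so $|f|\le3\nu\sin\theta_0$.

Next, $dx/dj=\kappa$ and $\|\partial_j\boldsymbol p_\parallel\|\le1.06$. Using $\omega_0\ge6400\nu$,

$$
|\partial_jZ|\ge(1-2\eta)\,\omega_0/2-1.3\nu\ge0.49\,\omega_0 .
$$

Furthermore, $Z$ does not depend on $\boldsymbol n$, and

$$
\eta\nabla_kZ=\nabla_lH_1/L+\eta(x+\eta)\kappa^{-2}\nabla_pF .
$$

Together with $S_\mathrm{ns},W\ge L$, this gives $\|\Pi\nabla Z\|\le1.3\nu$. The constants of the Lemma can thus be taken as

$$
E=3\nu\sin\theta_0,\qquad \omega=0.49\,\omega_0,\qquad v=1.3\,\nu,\qquad \mu=1.06\,\eta .
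$$

Equation (6) implies $\omega_0r'\ge800\,\nu\sin\theta_0$, which yields the first condition in Equation (A1). With $\rho_*=1/(30N)$, the second follows from

$$
546\,\nu N+80136\,\eta\nu N^2\le0.49\,\omega_0 ,
$$

which holds by the definition of $N$. Equations (3) and (6) ensure that $N\ge5$.

Since $T\le4^{N-1}/\omega$, the Lemma gives, for $|t|\le T$,

$$
|x-x_0|\le(1+2\eta)\,\frac{7E}\omega\le\frac{43\,\nu\sin\theta_0}{\omega_0}.
$$

By Equation (6), $\sin^2\theta\ge(1-86/6400)\sin^2\theta_0$ along the way. Hence $|\theta-\theta_0|\le44\nu/\omega_0$. Finally,

$$
|h(x)-h(x_0)|\le\left(\omega_0+\tfrac12\alpha|x-x_0|\right)|x-x_0|\le\left(1+\tfrac{43}{3200}\right)43\,\nu\le44\,\nu .\qquad\square
$$
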